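\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main theorem}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Affine pavings for Rapoport--Zink spaces with several slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L05; 14G35, 14M15}

\begin{abstract}
We pave by affine spaces the perfections of the reduced Rapoport--Zink
spaces of formal groups of dimension or codimension at most three that
have no repeated simple factor. We do the same for two further families,
one of which has unbounded dimension and codimension. When factors are
repeated in dimension at most three, we prove that the homology is even
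and pure. Purity follows for every $p$-divisible group of height at most
seven.
\end{abstract}

\maketitle
\section*{}

Let $\FF$ be an algebraic closure of $\FF_p$ and let $W=W(\FF)$. Let
$(N,F,V)$ be the covariant isocrystal of a $p$-divisible group over $\FF$,
and let $X=X(N)$ be the perfect scheme of Dieudonn\'e lattices in $N$. It
is the perfection of the reduced scheme of the Rapoport--Zink space of the
group \cite{RZ96} \cite{Zhu17}. \'Etale and multiplicative factors only
replace $X$ by a disjoint union of copies of itself \cite{Vie08}, so we
assume that there are none. Then $N$ is a sum of simple isocrystals
$N(c,d)$ of codimension $c\ge1$ and dimension $d\ge1$. We write $X^{\nu}$
for the open and closed subscheme of lattices of index $\nu$ relative to a
fixed lattice.

When $N$ is simple, it has a flag of lattices that $F$ and $V$ shift
uniformly. The position of a lattice relative to this flag paves $X^{\nu}$
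by affine spaces and so determines its homology. When $N$ has several
slopes there is no such flag, and $X^{\nu}$ has infinitely many
irreducible components. We consider the problem of paving it and finding
its homology in this case.

We use two substitutes for the flag. One is a single flag that is not
periodic under $p$. The other is a family of flags, in which the first
leading term of a lattice selects the flag used to read the remaining
ones. Below, affine space means the perfection of affine space.

\begin{main theorem}
Suppose that the simple summands of $N$ are pairwise non-isomorphic, and
that $N$ or its dual
\begin{itemize}
\item[(a)] has dimension at most three, or
\item[(b)] is a sum of four summands of dimension one, or
\item[(c)] is $N(c,d)\oplus N(m,1)\oplus N(1,n)$ with $1/n<c/d<m$, where
either of the last two summands may be omitted.
\end{itemize}
Then every $X^{\nu}$ has a paving by affine spaces.

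If $N$ is any isocrystal of dimension or codimension at most three, then
the $\ell$-adic homology of $X^{\nu}$ vanishes in odd degrees, and each
Frobenius eigenvalue in degree $2i$ is $p^{-i}$ times a root of unity.
\end{main theorem}

There is no condition on $p$ or on the height. The last assertion applies
in particular to all $p$-divisible groups of height at most seven. The
cells and their dimensions are given explicitly in section \ref{proof},
and Theorem \ref{precise} is the form in which we prove the result.

The cells for simple $N$ are due to de Jong and Oort \cite{dJO00}.
Viehmann \cite{Vie08} found the connected components, the irreducible
components and the dimension of $X$ for every $N$, and its Betti numbers
for simple $N$. The reduction method of \cite{He14} applies to every $N$,
but its pieces have $\mathbb{G}_m$ factors, so it does not by itself
determine the homology. To our knowledge, the theorem gives the first
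pavings of Rapoport--Zink spaces with several slopes in $(0,1)$ for
formal groups of unbounded dimension and codimension, and the first purity
theorem that covers all formal groups of dimension three.

Several of our techniques come from the linear counterpart of $X$, the
affine Springer fiber. Solving equations degree by degree is the method of
Goresky, Kottwitz and MacPherson \cite{GKM06}, and counting generators
against relations is used by Piontkowski \cite{Pio07}. Cutting a stratum
again by a shifted flag is due to Lucarelli \cite{Luc03}, who treated split
elements of $PGL(3)$; we use it in sections \ref{case ii}--\ref{case iv}.
Case (b) is a semilinear counterpart of Chen's theorem for $GL(4)$
\cite{Che14}.

We do not settle the problem for arbitrary $N$. Moreover, when a summand
is repeated we prove purity only and do not construct a paving.

\section{Notation, Weights, \& Exact Form of the Main Theorem}

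The isocrystal $N(c,d)$ contains vectors $e_l$ for $l\in\ZZ$, any $c+d$
consecutive ones being a basis, such that
\[ Fe_l=e_{l+c},\qquad Ve_l=e_{l+d},\qquad pe_l=e_{l+c+d}. \]
We fix a decomposition of $N$ into simple summands and call these vectors
the \emph{monomials} of $N$. They give $X$ a model over $\FF_p$.

All schemes are separated, perfect, and locally the perfection of a scheme
of finite type over $\FF$. Thus $x\mapsto x^{1/p}$ is a morphism, and
subschemes and morphisms are determined by their $\FF$-points. The letter
$R$ denotes the coordinate ring of such an affine scheme. A point of $X(R)$
is a finite projective $W(R)$-submodule of $N_R=W(R)\otimes_W N$ that spans
$N_R$ and is stable under $F$ and $V$. \emph{Lattice} will always mean such
a submodule. The lattices of index $\nu$ inside a given lattice form the
perfection of a projective variety \cite{BS17}.

Each element of $N_R$ is uniquely a convergent sum $\sum[a_b]\,b$ over the
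monomials $b$, where $[a_b]$ is a Teichm\"uller representative. We call
$a_b\in R$ the coefficient of $b$. A lattice is \emph{split} if it is
spanned by one set of the form $\{e_l:l\ge l_0\}$ from each summand.

A \emph{weight} is an injective real function $w$ on the monomials that, on
each summand, increases with $l$ and is unbounded in both directions. It is
\emph{periodic} if $w(Vb)=w(b)+1$ for all $b$. The monomials of weight
$\ge t$ and of weight $>t$ span split lattices $N_{\ge t}$ and $N_{>t}$. We
use the same symbols after extending scalars to $W(R)$.

The \emph{leading monomial} of a nonzero vector is the monomial of least
weight with nonzero coefficient. The \emph{leading set} $\Delta$ of
$M\in X(\FF)$ consists of the leading monomials of its elements. The other
monomials are the \emph{gaps}, and the least element of $\Delta$ is the
\emph{top} of $M$. If $M\subset N_{\ge t}$, the length $\len(N_{\ge t}/M)$
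is the number of gaps of weight $\ge t$. So $\Delta$ determines the index.
If $w$ is periodic, then $V\Delta\subset\Delta$. Let $X_{\Delta}$ be the
locus of lattices with leading set $\Delta$, and $X^{\nu}_b$ the locus with
index $\nu$ and top $b$.

A \emph{finite paving} is a finite filtration by closed subschemes whose
successive differences are affine spaces. A \emph{paving} of $X^{\nu}$ is an
exhaustive increasing filtration of the same kind, which may be infinite. A
quasi-compact scheme is \emph{even} if $H^i_c(-,\Ql)$ vanishes for odd $i$
and, for a field of definition $\FF_q$, each Frobenius eigenvalue on
$H_c^{2i}$ is $q^i$ times a root of unity. A scheme with a finite closed
filtration whose differences are even is itself even.

\begin{theorem}\label{precise}
In each of the following cases there is a weight for which every
$X^{\nu}_b$ has a finite paving.
\begin{itemize}
\item[(i)] $N=N(c,d)\oplus N(m,1)\oplus N(1,n)$ with $1/n<c/d<m$, where one
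or both of the last two summands may be omitted.
\item[(ii)] $N=N(m,1)\oplus N(c,2)$ with $2m<c$.
\item[(iii)] $N$ is a sum of at most four $N(c_i,1)$ with distinct $c_i$.
\end{itemize}
In the following case every $X^{\nu}_b$ is even, for any periodic weight.
\begin{itemize}
\item[(iv)] $N$ is a sum of at most three $N(c_i,1)$ with arbitrary $c_i$.
\end{itemize}
\end{theorem}

We deduce the Main Theorem in section \ref{exhaustion}. In sections
\ref{coordinates} and \ref{proof} we use freely that the loci $X_{\Delta}$
are locally closed, and that on a quasi-compact family they can be ordered
with closed initial unions. These facts are proved in section
\ref{families}, which depends only on the definitions above.

\section{Coordinates on the Strata}\label{coordinates}

\subsection{Division}

Fix a weight and a set $\Delta$ of monomials that is bounded below and
contains all monomials of large weight. Suppose that we are given
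$m_b\in b+N_{>w(b)}$ over $R$ for each $b\in\Delta$. By removing leading
terms one at a time, every $v\in N_{\ge t}$ can be written uniquely as
\begin{equation}\label{division}
 v=\sum_{b\in\Delta}[a_b]\,m_b+\sum_{b\notin\Delta}[a_b]\,b ,
\end{equation}
where only monomials of weight $\ge t$ occur. The second sum is the
\emph{remainder} of $v$. The expansion commutes with base change, and $a_b$
depends only on $v$ modulo $N_{>w(b)}$. If the $m_b$ lie in a lattice
$M\in X_{\Delta}(\FF)$, then $v\in M$ exactly when its remainder is zero.

Let $M\in X_{\Delta}(R)$. By Lemma \ref{family}, $M$ contains such a system
$(m_b)$. Dividing $-g$ by it shows that for each $g\in\Delta$ the lattice
$M$ contains a \emph{reduced} element
\begin{equation}\label{reduced}
 m_g=g+\sum_{b\notin\Delta,\ w(b)>w(g)}[x_{g,b}]\,b .
\end{equation}
It is unique, because the difference of two such elements would have a gap
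as leading monomial at some point. Hence the $x_{g,b}$ are regular
functions on $X_{\Delta}$.

\subsection{Recognizing a Stratum}

Let $G\subset\Delta$ be finite. Suppose that each $b\in\Delta$ is written
as $b=\pi_bg_b$, where $g_b\in G$ and $\pi_b$ is an operator $V^iF^j$ that
maps $N_{>w(g_b)}$ into $N_{>w(b)}$. We take $\pi_g=1$ for $g\in G$. Let
$U$ be the affine space with coordinates $x_{g,b}$ for $g\in G$. Over $U$,
define $m_g$ by (\ref{reduced}) and put $m_b=\pi_bm_{g_b}$.

\begin{lemma}\label{recognition}
The map $X_{\Delta}\to U$ is a closed immersion. A point of $U(\FF)$ lies in
its image if and only if the Dieudonn\'e module generated by the $m_g$ has
leading set $\Delta$.
\end{lemma}

\begin{proof}
Let $Z\subset U$ be the closed subscheme on which $pm_b$, $Fm_b$ and $Vm_b$
have remainder zero for all $b\in\Delta$. Then $X_{\Delta}$ maps into $Z$.

Over the ring $R$ of $Z$, let $M$ be the $W(R)$-span of the $m_b$. It
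contains $N_{\ge t}$ for large $t$, and it is stable under $F$ and $V$.
Each $pm_b$ is a combination of the $m_{b'}$ with $w(b')>w(b)$, so $M$
consists exactly of the sums $\sum_{b\in\Delta}[a_b]m_b$. Therefore, for
small $t$, the module $N_{\ge t}/M$ is a successive extension of copies of
$R=W(R)/p$, one for each gap. It follows that $M$ is finite projective and
that its fibers have leading set $\Delta$.

This gives a morphism $Z\to X_{\Delta}$. The two morphisms are mutually
inverse on $\FF$-points, and both assertions follow.
\end{proof}

\begin{lemma}\label{periodic}
Let $w$ be periodic, let $V\Delta\subset\Delta$ and
$G=\Delta\setminus V\Delta$, and let the $\pi_b$ be powers of $V$. Then
$X_{\Delta}\subset U$ is the locus where $Fm_g$ has remainder zero for all
$g\in G$.
\end{lemma}

\begin{proof}
The condition is necessary. Suppose that it holds, and let $M$ be the
Dieudonn\'e module generated by the $m_g$. Their span in $M/VM$ is stable
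under $F$, so it is all of $M/VM$. By iteration, every element of $M$ has
the form $\sum_{g}\sum_{k\ge0}[a_{g,k}]V^km_g$. Its leading monomial
therefore lies in $\Delta$.
\end{proof}

\subsection{Summands of Dimension One}

The lattices in $N(m,1)$ are all split, and each is generated by one
monomial.

\begin{lemma}\label{splitting}
Let $N=N(m,1)\oplus N'$ and put $u=F-V^m$. Let $L\subset N(m,1)$ be the
lattice generated by a monomial $e$, and let $\Lambda$ be a lattice in
$N'$. The scheme of lattices $M\subset L\oplus\Lambda$ that project onto
$L$ represents the pairs
\[ (M',\xi),\qquad M'\subset\Lambda \text{ a lattice},\quad
 \xi\in\Lambda/M',\quad u\xi=0 . \]
Here $M'=M\cap N'$ and $e+\xi\in M$. If $\Lambda=N'\cap N_{>w(e)}$, these
are the lattices with top $e$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, surjectivity of $M\to L_R$ can be checked on points.
When it holds, the kernel $M'$ is projective, and $M$ is the graph of a map
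$L_R\to\Lambda_R/M'$ that commutes with $F$ and $V$. It remains to see that
$L_R$ is generated by $e$ subject only to $ue=0$. The module with this
presentation is spanned by $e,Ve,\dots,V^me$, because $F^je=V^{mj}e$ and
$V^{m+1}e=pe$. These elements are a basis of $L_R$.
\end{proof}

For summands $N_i=N(c_i,1)$ we put
\[ u_i=F-V^{c_i},\qquad \mu_{ij}=\min(c_i,c_j). \]
A quotient of two lattices in $N_j$ is a commutative unipotent group
scheme. Taking coefficients identifies it with an affine space.

\begin{lemma}\label{operator}
Let $L\subset\Lambda$ be lattices in $N_j$ and let $\mu=\mu_{ij}$. The
endomorphism $u_i$ of $\Lambda/L$ has image $(V^{\mu}\Lambda+L)/L$. As a map
onto its image, it is a trivial affine bundle of rank
$\min(\mu,\len(\Lambda/L))$ followed by a finite \'etale isogeny. If
$c_i\ne c_j$, the isogeny is an isomorphism and the kernel of $u_i$ is
$(\Lambda\cap V^{-\mu}L)/L$.
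\end{lemma}

\begin{proof}
The map factors through
\[ \Lambda/(\Lambda\cap V^{-\mu}L)\longrightarrow
 V^{\mu}\Lambda/(V^{\mu}\Lambda\cap L). \]
On the graded pieces of the $V$-adic filtration, this map is $a\mapsto a^p$
if $c_j<c_i$, is $a\mapsto-a^{p^{-\mu}}$ if $c_i<c_j$, and is
$a\mapsto a^p-a^{p^{-\mu}}$ if $c_i=c_j$.
\end{proof}

\section{Proof of Theorem \ref{precise}}\label{proof}

\subsection{Case (i)}\label{case i}

Write the three summands as $N_0$, $N_+=N(m,1)$ and $N_-=N(1,n)$. Define
\[ w(e_l)=l\ \text{ on }N_0,\qquad w(e_l)=dl+\tfrac13\ \text{ on }N_+,\qquad
 w(e_l)=cl+\tfrac23\ \text{ on }N_- . \]
The operators raise weights by the following amounts.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $N_0$ & $N_+$ & $N_-$ \\ \hline
$V$ & $d$ & $d$ & $nc>d$ \\ \hline
$F$ & $c$ & $md>c$ & $c$ \\ \hline
\end{tabular}
\end{center}
Let $\Delta=\Delta_0\sqcup\Delta_+\sqcup\Delta_-$ be a leading set. The
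table shows that $\Delta_0$ and $\Delta_+$ are stable under $V$, and that
$\Delta_0$ and $\Delta_-$ are stable under $F$. In particular $\Delta_{\pm}$
consists of all monomials of $N_{\pm}$ from some $g_{\pm}$ onward. We show
that $X_{\Delta}$ is an affine space.

\subsubsection{Generators and relations}

The inverse image of $\Delta_0$ under $(i,j)\mapsto V^iF^je_0$ is an upward
closed subset of $\ZZ^2$, invariant under translation by $(c,-d)$. Its
minimal elements form a periodic staircase. Let $g_k$, for
$k\in\ZZ/r$, be their images in order. The least upper bound of two
consecutive minimal elements has image
\[ \rho_k=V^{i_k}g_k=F^{j_k}g_{k+1},\qquad i_k,j_k\ge1 . \]
We apply Lemma \ref{recognition} with $G=\{g_k\}\cup\{g_+,g_-\}$. For
$\pi_b$ we take a power of $V$ on $\Delta_+$, a power of $F$ on $\Delta_-$,
and any possible choice on $\Delta_0$.

Say that the expression $V^iF^jm_g$ has \emph{level} $w(g)+id+jc$. Then
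$m_b$ has level $w(b)$. Consider the relations
\[ S_k=V^{i_k}m_{g_k}-F^{j_k}m_{g_{k+1}},\qquad S_+=Fm_{g_+},\qquad
 S_-=Vm_{g_-}. \]
Each relation $S$ has a well defined level $\lambda(S)$, and
$S\in N_{>\lambda(S)}$.

\begin{lemma}\label{buchberger}
The subscheme $X_{\Delta}\subset U$ is the locus where all the relations
have remainder zero.
\end{lemma}

\begin{proof}
The condition is necessary. Suppose that it holds, and let $M$ be generated
by the $m_g$. Let $M^t\subset N_{\ge t}$ be the $W$-span of the expressions
of level $\ge t$, and define $M^{>t}$ likewise. Then $pM^t\subset M^{>t}$,
and by hypothesis $S\in M^{>\lambda(S)}$ for each relation $S$.

Consider an expression $V^iF^jm_g$ of level $t$. It lies in $M^{>t}$ if
$g=g_+$ and $j>0$, or if $g=g_-$ and $i>0$. Otherwise $b=V^iF^jg$ has weight
$t$, and we claim that the expression is congruent to $m_b$ modulo $M^{>t}$.
This needs proof only for $b\in\Delta_0$. Lift $b$ to $P\in\ZZ^2$. The
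minimal elements below $P$ are consecutive in the staircase, so any two
expressions for $b$ are linked by multiples of the $S_k$.

Thus $M^t/M^{>t}$ is zero or is spanned by the $m_b$ with $w(b)=t$. Every
nonzero element of $M$ lies in some $M^t\setminus M^{>t}$, so its leading
monomial is in $\Delta$. Now apply Lemma \ref{recognition}.
\end{proof}

\subsubsection{Solving the equations}

There is one equation $E(S,b)=0$ for each relation $S$ and each gap $b$ with
$w(b)>\lambda(S)$, where $E(S,b)$ is the coefficient of $b$ in the remainder
of $S$. Give it degree $w(b)-\lambda(S)$, and give $x_{g,b}$ degree
$w(b)-w(g)$. All degrees are positive.

Suppose that two points of $U$ agree in degrees $<\delta$. Their elements
$m_b$ then agree modulo $N_{\ge w(b)+\delta}$. Only those $m_b$ with
$w(b)>\lambda(S)$ occur in the division of $S$. So changing the divisors
from one point to the other does not affect the expansion (\ref{division})
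in weights $\le\lambda(S)+\delta$. Consequently an equation $E(S,b)$ of
degree $\delta$ is a function of the variables of smaller degree, plus the
contribution of the variables of degree $\delta$ to the coefficient of $b$
in $S$ itself.

Each $g$ has at most one variable of degree $\delta$; we call it $x_k$ or
$x_{\pm}$ according as $g=g_k$ or $g=g_{\pm}$. For a given relation, the
class of $\delta$ modulo $\ZZ$ determines the summand containing $b$. The
contribution is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}\hline
 & $b\in N_0$ & $b\in N_+$ & $b\in N_-$ \\ \hline
$S_k$ & $x_k^{p^{-i_k}}-x_{k+1}^{p^{j_k}}$ & $x_k^{p^{-i_k}}$ &
 $-x_{k+1}^{p^{j_k}}$ \\ \hline
$S_+$ & $x_+^{p}$ & no equation & $x_+^{p}$ \\ \hline
$S_-$ & $x_-^{1/p}$ & $x_-^{1/p}$ & no equation \\ \hline
\end{tabular}
\end{center}
Whenever an equation is present, the variables shown are present too.
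Indeed, $V^{-1}$ preserves the gaps of $N_0$ and $N_+$, and $F^{-1}$
preserves those of $N_0$ and $N_-$.

Outside the upper left entry, each equation can be solved for its own
variable. For that entry, let $f$ be the last gap of $N_0$. Then
$Vf,Ff\in\Delta_0$, so $VFf$ is some $\rho_{k_0}$. No gap of $N_0$ lies
above $\rho_{k_0}$, so the equation with $k=k_0$ is absent. We solve the
equations that are present for $x_{k_0-1},x_{k_0-2},\dots$ in that order.

By induction on the degree, $X_{\Delta}$ is the graph of a morphism on a
coordinate subspace of $U$. If $\gamma(t)$ is the number of gaps of weight
$>t$, it is an affine space of dimension
\[ \sum_{g\in G}\gamma(w(g))-\sum_S\gamma(\lambda(S)). \]
When $N_+$ or $N_-$ is omitted, we delete its generator, its relation and
its column.

\subsection{Case (ii)}\label{case ii}

Put $N'=N(c,2)$, $n=c/2$ and $a=n-m>0$. Rename the monomials of $N(m,1)$ as
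$e_l$ with $l\in\frac14+\ZZ$, and those of $N'$ as $f_l$ with
$l\in\frac12\ZZ$, so that
\[ Ve_l=e_{l+1},\quad Fe_l=e_{l+m},\qquad Vf_l=f_{l+1},\quad Ff_l=f_{l+n}. \]
We define the top by the periodic weight $w(e_l)=w(f_l)=l$.

\subsubsection{The top is $e_s$}

By Lemma \ref{splitting}, we must pave the pairs $(M',\xi)$ with
$M'\subset N'_{>s}$. Fix the leading set $\Delta'$ of $M'$. By case (i),
$M'$ ranges over an affine space. By division, $\xi$ has a unique
representative $\sum[\xi_l]f_l$, summed over the gaps with $l>s$. The
condition on $\xi$ is that $(F-V^m)\xi\in N'_{>s+m}$ have remainder zero.

If $f_{l+m}$ is a gap with $l>s$, then so is $f_l$. Since $m<n$, the
coefficient of $f_{l+m}$ in the remainder is $-\xi_l^{p^{-m}}$ plus a
function of $M'$ and the earlier coefficients of $\xi$. So the stratum is an
affine space of dimension
\[ \dim X(N')_{\Delta'}+\#\{l>s: f_l\notin\Delta',\ f_{l+m}\in\Delta'\}. \]

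\subsubsection{The top is $f_s$}

Now we stratify by the leading set $\Delta$ for the periodic weight
\[ w^+(e_l)=l+a,\qquad w^+(f_l)=l . \]
A lattice has $w$-top $f_s$ exactly when it lies in $N_{\ge s}$, formed with
$w$, and $f_s\in\Delta$. So $\Delta$ is generated under $V$ by $f_s$, $e_r$
and $f_t$, where $r>s$, $t>s$ and $t-s\notin\ZZ$. Put
$\theta=\max(s,t-a)$. By Lemma \ref{periodic}, the stratum consists of the
triples
\[ m_0=f_s+z+x,\qquad m_1=e_r+y,\qquad m_2=f_t+x' \]
for which each $Fm_i$ has remainder zero. The unknown vectors have the
following supports.
\begin{center}
\begin{tabular}{|c|l|}\hline
$z$ & $f_l$ with $s<l<t$ and $l-t\in\ZZ$ \\ \hline
$x$ & $e_l$ with $s<l<r$ \\ \hline
$y$ & $f_l$ with $r+a<l<t$ and $l-t\in\ZZ$ \\ \hline
$x'$ & $e_l$ with $\theta<l<r$ \\ \hline
\end{tabular}
\end{center}
The terms of $Fx$ have $w^+$-weight $>s+m+a=s+n$. Hence $Fm_0$ has leading
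monomial $f_{s+n}$, and the stratum is empty unless $t\le s+n$. Assume this.

First suppose that $t>r+a$. Every gap has $w^+$-weight $<t$, and $x'=0$.
Every term of $Fm_0$, $Fm_1$ and $Fm_2$ has $w^+$-weight $\ge s+n\ge t$. So
there are no conditions, and the stratum is an affine space of dimension
$\lfloor t-s\rfloor+\lfloor r-s\rfloor+\lfloor t-r-a\rfloor$.

Now suppose that $t<r+a$. Then $y=0$ and $Fm_1=V^mm_1$. All gaps in $N'$
have weight $<t$, so division in $N'$ gives
\[ F(f_s+z)=A(f_s+z)+Bf_t,\qquad Ff_t=C(f_s+z)+Df_t . \]
Here $A,B,C,D$ are series $\sum_k[a_k]V^k$ whose coefficients are functions
of $z$. They involve only $k\ge n$, $k\ge s+n-t$, $k\ge t+n-s$ and $k\ge n$,
respectively. The remaining conditions say that
\begin{equation}\label{two equations}
 Fx-Ax-Bx'\qquad\text{and}\qquad Fx'-Cx-Dx'
\end{equation}
have no term $e_l$ with $l<r$.

Give the coefficients $x_l$ and $x'_l$ the degrees $l-s$ and $l-\theta$. The
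second vector in (\ref{two equations}) involves only the monomials
$e_{\theta+m+\delta}$ with $\delta>0$. Since $t+n>\theta+m$, its coefficient
there is $(x'_{\theta+\delta})^p$ plus a function of $z$ and the variables of
degree $<\delta$. Next, $\theta\ge t-a$ gives
\[ \theta+(s+n-t)\ge s+m . \]
So the first vector involves only the $e_{s+m+\delta}$ with $\delta>0$. Its
coefficient there is $x_{s+\delta}^p$ plus a function of $z$, the $x_l$ of
degree $<\delta$, and the $x'_l$ of degree $\le\delta$.

In each degree we solve first for $x'$ and then for $x$. The stratum is an
affine space of dimension
\[ \lfloor t-s\rfloor+\min(m,\lfloor r-s\rfloor)
 +\min(m,\lfloor r-\theta\rfloor). \]

\subsection{Case (iii)}\label{case iii}

Here and in section \ref{case iv}, all summands have dimension one and all
weights are periodic. Every split lattice is $N_{>0}$ for some periodic
weight that takes no integer value. For a split lattice
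$\Lambda=\bigoplus_j\Lambda_j$, put
\[ \Lambda^{(i)}=\bigoplus_jV^{\mu_{ij}}\Lambda_j . \]
By Lemma \ref{operator}, this is the image of $\Lambda$ under $u_i$.

\subsubsection{Two summands}

The next lemma does not require distinct slopes.

\begin{lemma}\label{graphs}
Let $\Lambda\subset N_j\oplus N_k$ be split. Let $\Delta$ be the set of
monomials of a split lattice $L_j\oplus L_k\subset\Lambda$, with the indices
chosen so that its top $e$ lies in $N_j$. Put
$\Lambda_k^*=\Lambda_k\cap N_{>w(e)}$. The lattices in $\Lambda$ with leading
set $\Delta$ are the graphs of the maps
\[ \phi_y:L_j\to\Lambda_k^*/L_k,\qquad \phi_y([a]V^ne)=[a]V^ny, \]
where $y$ ranges over the kernel of $u_j$ on $\Lambda_k^*/L_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{splitting}, the lattices $M\subset\Lambda$ with top $e$ are
the graphs of this form with $M\cap N_k$ in place of $L_k$. Since $\phi_y$
raises weights, the leading set of $M$ contains the monomials of
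$L_j\oplus(M\cap N_k)$. Comparing indices shows that it contains no others.
\end{proof}

For the rest of section \ref{case iii} the $c_i$ are distinct. Given an
ordering $N_1,\dots,N_r$ of the summands, let $\operatorname{gr}M$ be the
split lattice whose $q$-th component is the projection to $N_q$ of
$M\cap(N_q\oplus\dots\oplus N_r)$. It has the same index as $M$. A
\emph{standard cell} is a locally closed affine space of lattices, together
with an ordering for which $L=\operatorname{gr}M$ is constant. It is
\emph{adapted} to a split lattice $\Theta$ if $M+\Theta$ and $L+\Theta$ have
the same index for every $M$ in the cell. In that case
\begin{equation}\label{adapted}
 \operatorname{gr}(M+\Theta)=L+\Theta ,
\end{equation}
because the left side contains the right.

\begin{lemma}\label{rank two}
Let $\Lambda$ and $\Theta$ be split lattices in $N_j\oplus N_k$, and let
$\Lambda^-$ be a split lattice or zero. The lattices $M$ of a given index
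with $\Lambda^-\subset M\subset\Lambda$ have a finite paving by standard
cells adapted to $\Theta$.
\end{lemma}

\begin{proof}
Stratify by the leading set for a weight with $\Theta=N_{>0}$, and use Lemma
\ref{graphs}. By Lemma \ref{operator}, the condition $u_jy=0$ says that
$V^{\mu_{jk}}y=0$. The condition $M\supset\Lambda^-$ is either impossible or
says that another power of $V$ kills $y$. So $y$ ranges over a quotient of
two lattices. The cell is adapted because $M$ and $L$ have the same leading
set.
\end{proof}

\subsubsection{Adding a summand}

\begin{lemma}\label{adding}
Let $N=N_i\oplus N'$ and let $\Lambda\subset N'$ be split. Let $C$ be a
standard cell of lattices in $\Lambda$ that is adapted to $\Lambda^{(i)}$.
Then the pairs $(M',\xi)$ of Lemma \ref{splitting} with $M'\in C$ form a
standard cell of dimension
\[ \dim C+\sum_q\min\bigl(\mu_{iq},\len(\Lambda_q/L_q)\bigr). \]
\end{lemma}

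\begin{proof}
By Nakayama's lemma, the universal lattice $M'$ over $C$ has graded pieces
$L_q$. So $\Lambda/M'$ is filtered with graded pieces $\Lambda_q/L_q$, and
$\xi$ is uniquely $\xi_1+\dots+\xi_r$, with $\xi_q$ supported on the
monomials of $\Lambda_q$ outside $L_q$.

We impose $u_i\xi=0$ one graded piece at a time. After the first $q-1$
conditions, the next one is
\[ u_i\xi_q+\beta=0\quad\text{in }\Lambda_q/L_q , \]
where $\beta$ is the class of $u_i(\xi_1+\dots+\xi_{q-1})$. This class is a
regular function of the earlier data. At each point it is the $q$-th
component of an element of $M'+\Lambda^{(i)}$ whose earlier components
vanish. By (\ref{adapted}), it lies in $(\Lambda^{(i)}_q+L_q)/L_q$. Lemma
\ref{operator} now shows that the solutions form a trivial affine bundle of
the stated rank. The new cell is standard for the ordering that puts $N_i$
first.
\end{proof}

Lemmas \ref{rank two} and \ref{adding} prove case (iii) for at most three
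summands. Taking a weight with $\Theta=N_{>0}$, they also show that the
lattices of a given index inside a split lattice $\Theta$ with three
summands have a finite paving by standard cells.

\subsubsection{Four summands}

By Lemma \ref{adding}, the following completes case (iii).

\begin{lemma}\label{rank three}
Let $N=N_i\oplus N'$, where $N'$ has three summands. Let
$\Lambda\subset N'$ be split and put $\Theta=\Lambda^{(i)}$. The lattices of
a given index in $\Lambda$ have a finite paving by standard cells adapted to
$\Theta$.
\end{lemma}

\begin{proof}
Put $v=\len((M+\Theta)/\Theta)$ and $v'=\len((M+\Theta)/M)$. The index fixes
$v-v'$. Since $p\Lambda\subset\Theta$, the number $v$ is the rank of the map
of vector bundles $M/pM\to\Lambda/\Theta$. So an upper bound on $v$ is a
closed condition, and we may fix $v$ and $v'$.

If $v=0$, then $M\subset\Theta$. We have just paved this locus by standard
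cells, and they are adapted because $L\subset\Theta$.

If $v'=0$, then $\Theta\subset M\subset\Lambda$, and again every standard
cell is adapted. We pave this locus for all split $\Lambda\supset\Theta$ with
$h_j=\len(\Lambda_j/\Theta_j)\le c_j$, by induction on $\sum h_j$. Choose $j$
with $h_j>0$ maximal, and let $N''$ be the sum of the other two summands.
The lattices that do not project onto $\Lambda_j$ form a smaller closed
locus of the same kind. The others are the pairs $(M'',\xi)$ in which $M''$
lies between $\Theta\cap N''$ and $\Lambda\cap N''$, and
$u_j\xi=V^{h_j}\xi=0$. Both conditions on $\xi$ are automatic, since
$h_k\le\min(h_j,\mu_{jk})$ for $k\ne j$. So Lemma \ref{rank two} gives the
required cells.

Suppose now that $v,v'>0$. Choose a weight on $N'$ with $\Theta=N'_{>0}$ and
no integer values. Then $M$ has $v$ leading monomials of negative weight and
$v'$ gaps of positive weight. The negative leading monomials lie in one
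summand or in two. They lie in one exactly when the top has weight $<1-v$,
which is an open condition.

\emph{One summand.} We stratify by the top $e$. Say $e\in N_j$, so that $e$
generates $V^{-v}\Theta_j$, and let $N''$ be the sum of the other summands.
Put $\Lambda^*=\Lambda\cap N''\cap N'_{>w(e)}$. As in Lemma \ref{graphs}, the
leading set of a lattice with top $e$ consists of the $V^ne$ and the leading
set of $M''=M\cap N''$. So the stratum, if nonempty, consists of the pairs
\[ (M'',\xi),\qquad M''\subset\Theta\cap N'',\quad
 \xi\in\Lambda^*/M'',\quad u_j\xi=0 . \]
Pave the lattices $M''$ by cells adapted to $(\Lambda^*)^{(j)}$, and apply
Lemma \ref{adding}. The resulting cells are adapted to $\Theta$, because
$\len((L+\Theta)/\Theta)=v$.

\emph{Two summands.} All positive gaps lie in the remaining summand $N_j$.
We stratify by the last gap $b$; bounding its weight from above is a closed
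condition. Let $N''$ be the sum of the other summands and $M''$ the
projection of $M$ to $N''$. Put $L_j=V^{v'}\Theta_j$, the lattice generated
by $Vb$.

The monomial $b$ is the last gap of $M$ exactly when
\begin{equation}\label{bottom}
 M\cap N_j=L_j\qquad\text{and}\qquad M\supset N''\cap N'_{>w(b)} .
\end{equation}
In that case, by comparing indices, the leading set of $M$ consists of the
monomials of $L_j$ and the leading set of $M''$. So the stratum is defined by
(\ref{bottom}), $M''\supset V^{-1}\Theta\cap N''$ and $M\subset\Lambda$.

We claim that the last condition follows from $M''\subset\Lambda$. Let
$x=x_j+x''\in M$, with $x_j\in N_j$ and $x''\in\Lambda\cap N''$. Then
$u_ix''\in\Theta$. If $x_j\notin\Lambda_j$, then $u_ix_j\notin\Theta_j$,
because $c_i\ne c_j$. The leading monomial of $u_ix\in M$ would then be a
negative monomial of $N_j$, which is impossible. This proves the claim.

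Now pass to dual lattices. Condition (\ref{bottom}) becomes the hypothesis of
Lemma \ref{splitting}, and the only further condition is that $(M'')^{\vee}$
lie between two split lattices. Duality replaces $N(c,1)$ by $N(1,c)$. Lemmas
\ref{splitting}, \ref{operator} and \ref{graphs}--\ref{adding} hold for such
summands with $F$ and $V$ interchanged, by the same proofs. So the dual
stratum is paved by standard cells. The dual of a standard cell is standard
for the opposite ordering. The cells are adapted to $\Theta$, because
$\len((L+\Theta)/L)=v'$.
\end{proof}

\subsection{Case (iv)}\label{case iv}

For one summand, $X^{\nu}$ is a point. For two, Lemma \ref{graphs} identifies
each nonempty $X^{\nu}_b$ with a unipotent group, which is a finite disjoint
union of affine spaces.

Let there be three summands, and let the top $b$ lie in $N_i$. By Lemma
\ref{splitting}, $X^{\nu}_b$ consists of pairs $(M',\xi)$ for a split lattice
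$\Lambda\subset N_j\oplus N_k$. Stratify it by the leading set of $M'$, for a
weight in which $\Lambda^{(i)}$ is spanned by the positive monomials. We must
show that each stratum $Y$ is even.

By Lemma \ref{graphs}, $M'$ is the graph of $\phi_y:L_j\to\Lambda_k/L_k$,
where $y$ ranges over a commutative unipotent group $C$. Choose a lattice
$L_j'\subset L_j$ that is killed by every $\phi_y$, and put
\[ D=\{\xi_j\in\Lambda_j/L'_j:\ u_i\xi_j\in L_j/L'_j\},\qquad
 H=(\Lambda^{(i)}_k+L_k)/L_k . \]
The vector $u_i\xi_j$ has positive weight, and $\phi_y$ raises weights. So
$B(y,\xi_j)=\phi_y(u_i\xi_j)$ defines a morphism $B:C\times D\to H$, additive
in each variable. Let
\[ \widetilde Y=\{(y,\xi_j,\xi_k)\in C\times D\times\Lambda_k/L_k:\
 u_i\xi_k=B(y,\xi_j)\}. \]
Sending a point to $(M',\xi_j+\xi_k)$ makes $\widetilde Y$ a torsor over $Y$
under $L_j/L'_j$. It has a section, obtained by taking $\xi_j$ supported on
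the monomials outside $L_j$. So it suffices to show that $\widetilde Y$ is
even.

By Lemma \ref{operator}, the compactly supported direct image of $\Ql$ under
$u_i:\Lambda_k/L_k\to H$ is $\bigoplus\mathcal L(-h)[-2h]$ for some $h$. Here
$\mathcal L$ runs over finitely many multiplicative rank one local systems of
finite order on $H$. By base change, we are reduced to computing the
cohomology of $\mathcal F=B^*\mathcal L$ on $C\times(\xi_0+D^{0})$, for each
component $\xi_0+D^0$ of $D$.

We use the fact that a nontrivial multiplicative local system on a connected
commutative group has no compactly supported cohomology
\cite[Sommes trig., 2.7]{Del77}. For $y\in C(\FF)$, let $\mathcal F_y$ be the
pullback of $\mathcal L$ under $B(y,-):D^0\to H$. It is multiplicative, and
$\mathcal F_{y+y'}\cong\mathcal F_y\otimes\mathcal F_{y'}$. Let $\pi$ be the
projection to $C$. The stalk of $R\pi_!\mathcal F$ is nonzero exactly on
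\[ Z=\{y:\mathcal F_y\text{ is trivial}\}. \]
Thus $Z$ is a constructible subgroup, and hence is closed.

Put $h'=\dim D^0$. The section $\xi_0$ gives a Gysin map
\[ \mathcal F|_{Z\times\{\xi_0\}}(-h')[-2h']\longrightarrow
 (R\pi_!\mathcal F)|_Z , \]
which is an isomorphism on stalks. The local system on the left is the
pullback of $\mathcal L$ under the homomorphism $B(-,\xi_0):Z\to H$. Each
component of $Z$ is an affine space, on which this local system either has no
compactly supported cohomology or is geometrically trivial. In the second
case its cohomology is a line in degree $2\dim Z$. Frobenius acts on that
line by $q^{\dim Z}$ times a root of unity, because $\mathcal L$ has finite
order. Therefore $\widetilde Y$ is even.

\section{Closure Properties \& Homology}

\subsection{Leading Sets in Families}\label{families}

\begin{lemma}\label{family}
Let $M\in X(R)$ and let $b$ be a monomial. Suppose that the leading monomials
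of weight $<w(b)$ are the same at all points of $\operatorname{Spec}R$. Then
the points at which $b$ is a gap form a closed set. If this set is empty,
then $M$ contains an element of $b+N_{>w(b)}$.
\end{lemma}

\begin{proof}
Put $M_{b'}=M\cap N_{\ge w(b')}$. We show, by induction on $w(b')\le w(b)$,
that $M_{b'}$ is finite projective and that its formation commutes with
specialization to $\FF$-points. For small weight, $M_{b'}=M$.

Suppose that the claim holds for some $b'$ with $w(b')<w(b)$. The coefficient
of $b'$ is a map $M_{b'}\to R$ that vanishes at all points or at none. So it
is zero or surjective. Its kernel is the next module in the sequence. The
kernel is finite projective because $R=W(R)/p$ has projective dimension one,
and it commutes with specialization because
$\operatorname{Tor}_1^{W(R)}(R,W)=0$.

Finally, the image of $M_b\to R$ is an ideal whose zeros are the points at
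which $b$ is a gap. Both assertions follow.
\end{proof}

In a quasi-compact family all the lattices lie between two fixed ones, so
only finitely many leading sets occur. Let $\Delta$ precede $\Delta'$ if the
least monomial in their symmetric difference lies in $\Delta'$. The loci are
obtained by deciding, one monomial at a time, whether it is a gap. By Lemma
\ref{family}, each decision splits the current stratum into a closed part,
which comes first in our order, and its open complement. Hence the loci are
locally closed, and every initial union of them is closed.

\subsection{Exhausting $X^{\nu}$}\label{exhaustion}

For fixed $\nu$, the weights of the tops are bounded above. List the tops as
$b_0,b_1,\dots$ in order of decreasing weight. The union
\[ X_n=X^{\nu}_{b_0}\cup\dots\cup X^{\nu}_{b_n} \]
consists of the lattices of index $\nu$ in $N_{\ge w(b_n)}$, so it is closed
and perfectly projective. The $X_n$ exhaust $X^{\nu}$, whose homology is
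\[ H_i(X^{\nu})=\varinjlim H^i(X_n,\Ql)^{*}. \]

If every $X^{\nu}_b$ has a finite paving, then listing these pavings in turn
gives a paving of $X^{\nu}$. The closures of the cells are then a basis of
the homology. If every $X^{\nu}_b$ is even, then so is every $X_n$, and the
homology of $X^{\nu}$ has the form stated in the Main Theorem.

It remains to match the cases. Passing to dual lattices identifies $X(N)$
with $X(N^{\vee})$, and $N(c,d)^{\vee}=N(d,c)$. So we may assume that the
hypotheses hold for $N$ itself. Cases (b) and (c) are contained in (iii) and
(i) of Theorem \ref{precise}.

An isocrystal of dimension at most three is simple, or is
$N(m,1)\oplus N(c,2)$, or is a sum of at most three summands of dimension
one. The first kind falls under (i). The second falls under (i) if $2m>c$ and
under (ii) if $2m<c$. The third falls under (iv), and under (iii) when its
summands are pairwise non-isomorphic. This proves the Main Theorem.

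\end{document}
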